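\documentclass[12pt]{amsart}
\usepackage{amssymb,enumitem}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\sv}{sv}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathcal L}
\newcommand{\TT}{\mathcal T}
\newcommand{\om}{\omega}

\begin{document}
\title[Lyapunov spectrum without expansion]{Lyapunov spectrum, stability and collapse for random Blaschke products without expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gonz\'alez-Tokman and Quas showed that the Perron-Frobenius cocycle of a uniformly expanding random Blaschke product has Lyapunov exponents $0,\Lambda,\Lambda,2\Lambda,2\Lambda,\ldots$, where $\Lambda$ is the exponent at the random fixed point. We remove the expansion hypothesis and allow arbitrary inner functions, assuming only the integrability required by the multiplicative ergodic theorem. The cocycle is quasi-compact on a Sobolev space exactly when there is a random fixed point in the open disc and the maps are not all M\"obius, and we then find its whole spectrum. Measured against analytic observables, the same exponents persist in the synchronizing regime, where the fixed point lies on the circle. In the one remaining regime they need not exist, as we show by an example with two maps.

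We also prove a dichotomy of Ma\~n\'e--Bochi type. A cocycle drawn from a compact family of finite Blaschke products, not all M\"obius, is either uniformly hyperbolic, with stable spectrum, or has arbitrarily small perturbations whose spectrum collapses.
\end{abstract}
\maketitle

\section{Introduction}
The rates at which a random dynamical system forgets its initial distribution are the Lyapunov exponents of its Perron-Frobenius cocycle. Apart from the first, they can rarely be computed. Blaschke products are an exception. For a single expanding Blaschke product, Bandtlow, Just and Slipantschuk \cite{BJS} identified the eigenvalues with the powers of the multiplier at the fixed point in the disc, and their conjugates. Gonz\'alez-Tokman and Quas \cite{GTQ} proved the random version. They assume that the $T_\om$ are finite Blaschke products and that, for some $r<R<1$,
\begin{equation}\label{eq:unif}
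|T_\om(z)|\le r\quad\text{for $|z|\le R$ and almost every $\om$.}
\end{equation}
There is then a random fixed point $x_\om$, and the exponents on the Hardy space of $\{R<|z|<1/R\}$ are $0,\Lambda,\Lambda,2\Lambda,2\Lambda,\ldots$, with $\Lambda=\int\log|T_\om'(x_\om)|\,d\PP$. They also show that the spectrum is stable if $|T'_\om(x_\om)|$ is bounded away from zero, and that otherwise a small perturbation collapses it, sending all but the first exponent to $-\infty$. The prevalence of stability is studied in \cite{GTP}.

Condition \eqref{eq:unif} forces every map to expand the circle. Gonz\'alez-Tokman and Oldfield \cite{GTO1,GTO2} have described invariant measures and entropy without it. For finite Blaschke products satisfying several integrability conditions, they prove that there is an attracting random fixed point in the disc exactly when the cocycle eventually expands on average. Building on \cite{GK}, they also prove synchronization when the orbit of the origin approaches the circle exponentially fast. Ivrii and Urba\'nski \cite{IU} obtained a spectral gap on Sobolev spaces for a single inner function fixing the origin, and Shchetka \cite{Sh} classified the mixing rates of finitely many Blaschke products with a common fixed point in the disc. To our knowledge, the full Lyapunov spectrum has not been determined beyond the setting of \cite{GTQ}.

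In Section \ref{sec:spec} we determine it on both sides of the transition between chaos and synchronization, for arbitrary inner functions. The arithmetic progression turns out to have a cause that involves no dynamics: the singular values of a single operator are, up to a logarithm, the powers of one geometric quantity. We also give a necessary and sufficient condition for quasi-compactness.

One would like to conclude that every cocycle has such a spectrum. In Section \ref{sec:neutral} we show that this is false at the transition itself.

In Section \ref{sec:stab} we turn to stability. Without \eqref{eq:unif}, the criterion of \cite{GTQ} is no longer sufficient. It is replaced by a dichotomy like those of Bochi \cite{Bochi} and Bochi and Viana \cite{BV} for matrices, and of Bessa and Carvalho \cite{BC} for compact operators. We borrow from these works the strategy of spreading small perturbations along a tower. Here, however, we perturb the maps themselves, and steer the random fixed point onto a critical point.

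\section{Statement of Theorems}
Let $\D$ be the unit disc, $\T$ its boundary, and $m$ normalized Lebesgue measure on $\T$. We write $d$ for the hyperbolic distance and call
$$t(z)=d(0,z)=\log\tfrac{1+|z|}{1-|z|}$$
the \emph{depth} of $z$, so that deep points are near $\T$. Put $M_a(z)=(z+a)/(1+\bar az)$ and $P_a(\zeta)=(1-|a|^2)/|\zeta-a|^2$. A \emph{M\"obius} map will always mean an automorphism of $\D$. An \emph{inner function} is a holomorphic map $F\colon\D\to\D$ with radial limits of modulus one almost everywhere. Its Perron-Frobenius operator is defined by $\int \LL_Ff\cdot g\,dm=\int f\cdot g\circ F\,dm$. (The operator in \cite{GTQ} is conjugate to this one by multiplication by $z$.) We set
$$\beta(F)=\liminf_{|z|\to1}\frac{1-|F(z)|}{1-|z|}\in(0,\infty],$$
which is $\min_\T|F'|$ for a finite Blaschke product.

Let $\sigma$ be an invertible ergodic measure-preserving transformation of a Lebesgue space $(\Omega,\PP)$. A \emph{cocycle} is a measurable family $\TT=(T_\om)$ of inner functions with
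\begin{equation}\label{eq:int}
\int t(T_\om(0))\,d\PP(\om)<\infty .
\end{equation}
By Lemma \ref{lem:norm}, this says exactly that $\log\|\LL_{T_\om}\|$ is integrable on the Sobolev spaces below. Write $T^{(n)}_\om=T_{\sigma^{n-1}\om}\circ\cdots\circ T_\om$, and $\LL_\om^{(n)}$ for its operator. By Kingman's theorem the limits
$$\ell=\lim\tfrac1n\,t(T_\om^{(n)}(0)),\qquad \chi=\lim\tfrac1n\log\beta(T^{(n)}_\om)$$
exist and are almost surely constant. A \emph{random fixed point} is a measurable map $x$ with $T_\om(x_\om)=x_{\sigma\om}$. We say that $\TT$ is
\begin{itemize}
\item of \emph{interior type} if it has a random fixed point in $\D$ and $T_\om$ is not almost surely M\"obius;
\item of \emph{boundary type} if $\ell>0$;
\item \emph{neutral} otherwise.
\end{itemize}
We shall see that interior type implies $\ell=0$.

For $R>0$ and $s>0$, let $X_R$ and $W^s$ be the Hilbert spaces of Fourier series with squared norms
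$$\|f\|_R^2=\sum R^{-2|k|}|\hat f(k)|^2,\qquad \|f\|_{W^s}^2=\sum\max(1,|k|)^{2s}|\hat f(k)|^2.$$
For $R<1$, $X_R$ is the Hardy space of the annulus and $X_{1/R}$ is its dual. Thus $\LL^{(n)}_\om\colon X_R\to X_{1/R}$ records the correlations between pairs of analytic observables. Let $E_k$ be the space of trigonometric polynomials of degree at most $k$. We write $\sv_j$ for the $j$th singular value, and agree that $0\cdot(-\infty)=0$.

\begin{thm}[Lyapunov spectrum without expansion]\label{thm:main}
Let $\TT$ be a cocycle of interior or boundary type. The following hold for almost every $\om$.
\begin{enumerate}
\item\label{it:fp} (Random fixed point) For all $z\in\D$, $T^{(n)}_{\sigma^{-n}\om}(z)$ converges to a random fixed point $x_\om$, and
$$\Lambda:=\int\log|T_\om'(x_\om)|\,d\PP(\om)\in[-\infty,0).$$
For interior type, $x_\om\in\D$. For boundary type, $x_\om\in\T$, values and derivatives at $x_\om$ are angular, and $\Lambda=-\ell$.
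\item\label{it:sv} (Spectrum) For every $R<1$ and $j\ge1$,
$$\lim_{n\to\infty}\tfrac1n\log\sv_j\big(\LL^{(n)}_\om\colon X_R\to X_{1/R}\big)=\lfloor j/2\rfloor\Lambda .$$
\end{enumerate}
\end{thm}

Under \eqref{eq:unif} one may replace $X_{1/R}$ by $X_R$, which recovers the exponents of \cite{GTQ}; see Remark \ref{rem:GTQ}. For boundary type, the theorem concerns singular values only, and we do not claim an Oseledets splitting. The next result says exactly when the multiplicative ergodic theorem applies on $W^s$, and what it gives.

\begin{thm}[Quasi-compactness and Oseledets spaces]\label{thm:sob}
For any cocycle, the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $\TT$ is of interior type;
\item $\chi>0$;
\item the operator cocycle is quasi-compact on $W^s$ for every $s>0$;
\item the operator cocycle is quasi-compact on $W^s$ for some $s>0$.
\end{enumerate}
When they hold, let $\kappa_s$ be the index of compactness on $W^s$.
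\begin{enumerate}
\item We have $\kappa_s\le-s\chi$ and, almost surely,
$$\lim\tfrac1n\log\sv_j\big(\LL^{(n)}_\om\colon W^s\to W^s\big)=\max\big(\lfloor j/2\rfloor\Lambda,\kappa_s\big).$$
If $k\Lambda>\kappa_s$, the Oseledets spaces with exponents $0,\Lambda,\ldots,k\Lambda$ together span $\{P_{x_\om}\cdot (p\circ M_{x_\om}^{-1}): p\in E_k\}$.
\item The operators of the conjugate maps $\tilde T_\om=M_{x_{\sigma\om}}^{-1}\circ T_\om\circ M_{x_\om}$ act on $X_R$ for every $R<1$, with index of compactness $-\infty$ and exponents $\lfloor j/2\rfloor\Lambda$, $j\ge1$. If $k\Lambda>-\infty$, the first $k+1$ Oseledets spaces span $E_k$.
\item If the $T_\om$ are finite Blaschke products, then almost surely
$$\kappa_s=\lim\frac1{2n}\log\max_{\xi\in\T}\sum_{T^{(n)}_\om(\zeta)=\xi}|(T_\om^{(n)})'(\zeta)|^{-2s-1}.$$
\end{enumerate}
\end{thm}

For admissible cocycles of finite Blaschke products, the equivalence of (a) and (b) and the convergence in Theorem \ref{thm:main}\eqref{it:fp} are essentially in \cite{GTO2}. The formula for $\kappa_s$ is an analogue of the one in \cite{GL}.

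\begin{cor}\label{cor:smooth}
Let $\TT$ be of interior type. For almost every $\om$ and every $f\in C^\infty(\T)$, the limit of $\frac1n\log\|\LL_\om^{(n)}f\|_{C^r}$ exists, is independent of $r\ge0$, and belongs to $\{0,\Lambda,2\Lambda,\ldots\}\cup\{-\infty\}$.
\end{cor}

The neutral case cannot be added to Theorem \ref{thm:main}.

\begin{thm}[A cocycle with no Lyapunov spectrum]\label{thm:neutral}
Let $T_0(z)=z^2$ and $T_1=M_{1/3}$. There is an ergodic shift-invariant measure on $\{0,1\}^\Z$ such that, for the cocycle $T_\om=T_{\om_0}$, almost every $\om$, every $R<1$ and every $j\ge2$, the sequence in Theorem \ref{thm:main}\eqref{it:sv} has upper limit $0$ and lower limit $-\infty$.
\end{thm}

Call a cocycle \emph{bounded} if, for some $q$, almost every $T_\om$ is a Blaschke product of degree at most $q$ with zeros in $\{|z|\le1-1/q\}$. Any cocycle generated by finitely many finite Blaschke products is bounded. Call it \emph{uniformly hyperbolic} if there are a random fixed point $x_\om\in\overline\D$, an integer $N$ and $c>0$ such that almost surely
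$$|T_\om'(x_\om)|\ge c\quad\text{and}\quad|(T_\om^{(N)})'(x_\om)|\le\tfrac12.$$
As in \cite{GTQ}, the distance between cocycles is $\esssup_\om\sup_\D|S_\om-T_\om|$.

\begin{thm}[Stability or collapse]\label{thm:stab}
Suppose that $\PP$ is non-atomic. Let $\TT$ be a bounded cocycle that is not almost surely M\"obius.
\begin{enumerate}[label=(\alph*)]
\item\label{it:stable} If $\TT$ is uniformly hyperbolic, then every nearby cocycle $\mathcal S$ of finite Blaschke products is uniformly hyperbolic and of interior or boundary type, and $\Lambda(\mathcal S)\to\Lambda(\TT)>-\infty$ as $\mathcal S\to\TT$.
\item\label{it:collapse} Otherwise, for every $\epsilon>0$ there is a measurable family of M\"obius maps with $\sup_\D|G_\om(z)-z|<\epsilon$ such that $(G_\om\circ T_\om)$ is of interior type and has $\Lambda=-\infty$.
\end{enumerate}
\end{thm}

Under \eqref{eq:unif}, uniform hyperbolicity reduces to the criterion of \cite{GTQ}. In that setting their stability theorem says more than ours, since it needs no boundedness and allows general perturbations of the operators.

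\section{Background}
The classical function theory used here can be found in \cite{CM}. By the Schwarz--Pick lemma, a holomorphic map $F\colon\D\to\D$ does not increase $d$. Unless it is M\"obius, it is a strict contraction on each bounded set. In particular $t(F(z))\le t(z)+t(F(0))$ and $\beta(F)\ge e^{-t(F(0))}$. Also $\beta(F\circ G)\ge\beta(F)\beta(G)$. These facts and \eqref{eq:int} justify the uses of Kingman's theorem above. For inner $F$ we have $\LL_FP_z=P_{F(z)}$.

For $\zeta\in\T$, put $|F'(\zeta)|=\liminf_{z\to\zeta}(1-|F(z)|)/(1-|z|)$. The Julia--Carath\'eodory theorem says that if this ratio is bounded along a sequence $z_n\to\zeta$, then $F$ has an angular limit $F(\zeta)=\lim F(z_n)\in\T$ and an angular derivative of modulus $|F'(\zeta)|$. Angular derivatives obey the chain rule, and Julia's inequality $1\le|F'(\zeta)|P_{F(0)}(F(\zeta))$ gives
\begin{equation}\label{eq:julia}
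|F(\zeta)-F(0)|^2\le|F'(\zeta)|,\qquad-\log|F'(\zeta)|\le t(F(0)).
\end{equation}

Consider a strongly measurable cocycle of operators $A_\om$ on a separable Hilbert space, with $\log^+\|A_\om\|$ integrable. Its \emph{index of compactness} is $\kappa=\lim\frac1n\log\|A^{(n)}_\om\|_e$, where $\|\cdot\|_e$ is the essential norm. It is \emph{quasi-compact} if $\kappa<\lim\frac1n\log\|A_\om^{(n)}\|$. We use the multiplicative ergodic theorem in the following form.

\begin{thm}[\cite{Ruelle,GTQ-JMD}]\label{thm:MET}
For a quasi-compact cocycle, let $\nu_1>\nu_2>\cdots$ be the distinct growth rates of singular values that exceed $\kappa$. For each $i$ there is a measurable equivariant splitting $V_1(\om)\oplus\cdots\oplus V_i(\om)\oplus Y_i(\om)$ of the space, with $Y_i(\om)$ closed. The dimension of $V_i(\om)$ is the multiplicity of $\nu_i$, which is finite, and its non-zero vectors grow at rate $\nu_i$. Vectors in $Y_i(\om)$ grow at rate at most $\nu_{i+1}$, or at most $\kappa$ if $\nu_i$ is the last exponent.
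\end{thm}

Let $\Pi_k$ be the orthogonal projection onto $E_k$, and put $Q_k=I-\Pi_k$. These are the same operators in all of our spaces. The first part of the next lemma is a form of Rogosinski's subordination inequality.

\begin{lem}\label{lem:norm}
Let $F$ be inner, $s>0$ and $R<1$.
\begin{enumerate}[label=(\alph*)]
\item If $F(0)=0$, then $\LL_F$ has norm one on $W^s$ and on $X_R$, and preserves each $E_k$. It acts diagonally on the basis $z^{\pm k}$ of $E_k/E_{k-1}$, with entries of modulus $|F'(0)|^k$. Unless $F$ is a rotation, $\LL_F$ is compact on $X_R$.
\item In general, $\frac12e^{t(F(0))}\le\|\LL_F\|^2_{W^s}\le C_se^{C_st(F(0))}$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The $k$th Fourier coefficient of $\LL_Ff$ is $\langle f,F^k\rangle_{L^2}$, and $F^k=F'(0)^kz^k+O(z^{k+1})$ for $k\ge0$. This gives the action on $E_k$. As $F$ preserves $m$, $\LL_F$ fixes the constants and is a contraction of $L^2$. Hence $\|Q_k\LL_Ff\|_{L^2}=\|Q_k\LL_FQ_kf\|_{L^2}\le\|Q_kf\|_{L^2}$. Each of our squared norms is a combination of $\|f\|_{L^2}^2$ and the $\|Q_kf\|_{L^2}^2$ with non-negative coefficients, so $\LL_F$ has norm one. If $F$ is not a rotation, then $r=\max_{|z|=R}|F|<R$, and $|\langle f,F^k\rangle|\le r^{|k|}\|f\|_R$ gives compactness.

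(b) The lower bound follows from $\LL_F1=P_{F(0)}$ and $\|P_a\|_{L^2}^2=(1+|a|^2)/(1-|a|^2)$. For the upper bound, (a) reduces us to $F=M_a$, when $\LL_Ff=P_a\cdot (f\circ M_a^{-1})$. The bound follows from the chain rule for integer $s$, and by interpolation for the others.
\end{proof}

The next lemma follows Shapiro's method \cite{Shapiro}, which was applied to Perron-Frobenius operators in \cite{IU}.

\begin{lem}\label{lem:ess}
On $W^s$ we have $\|\LL_F\|_e^2\le e^{t(F(0))}\beta(F)^{-2s}$ for every inner $F$. For a finite Blaschke product,
$\|\LL_F\|_e^2=\max_{\xi\in\T}\sum_{F(\zeta)=\xi}|F'(\zeta)|^{-2s-1}$.
\end{lem}

\begin{proof}
The functions with only positive frequencies form an invariant subspace, since $\int fF^k\,dm=0$ for such $f$ and $k\ge0$. So do their conjugates, and it is enough to treat the first subspace. There $\LL_F$ is dual to $g\mapsto g\circ F$, acting on holomorphic functions modulo constants with
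$$\|g\|^2=\sum_{k\ge1}k^{-2s}|\hat g(k)|^2=c_s\int_\D|g'(w)|^2\big(\log\tfrac1{|w|}\big)^{2s+1}\,dA(w).$$
A change of variables shows that $\|g\circ F\|^2$ is the same integral with the extra factor
$$\Theta(w)=\sum_{F(z)=w}\Big(\frac{\log|z|}{\log|w|}\Big)^{2s+1}.$$
The essential norm is the supremum of $\limsup\|g_n\circ F\|$ over weakly null sequences of unit vectors. Along such a sequence $g_n'\to0$ locally uniformly, so $\|\LL_F\|_e^2\le\limsup_{|w|\to1}\Theta(w)$. As $|w|\to1$, all preimages of $w$ approach $\T$, so each ratio $\log|z|/\log|w|$ is at most $\beta(F)^{-1}+o(1)$. By Littlewood's inequality $\sum_{F(z)=w}\log\frac1{|z|}\le-\log|M_{F(0)}^{-1}(w)|$, the sum of the ratios is at most $e^{t(F(0))}+o(1)$. This proves the first claim.

For a finite Blaschke product, $\Theta(w)$ tends to the stated sum as $w\to\xi\in\T$. The normalizations of $(1-r\bar\xi w)^{-s-1}$, as $r\to1$, are weakly null and concentrate the integral at $\xi$. This gives equality.
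\end{proof}

\section{Lyapunov spectrum for random inner functions}\label{sec:spec}
\subsection{Singular values of a single operator}
Fix $R<1$ and put $\delta(F)=\max_{|z|\le R}|F(z)-F(0)|\in(0,2]$.

\begin{lem}\label{lem:sv}
For each $k\ge1$ there is $C=C(R,k)$ such that, for every inner function $F$, the singular values of $\LL_F\colon X_R\to X_{1/R}$ satisfy $1\le\sv_1\le C$ and
$$\frac{\delta(F)^k}{C\sqrt{\log(4/\delta(F))}}\le\sv_{2k+1}\le\sv_{2k}\le C\delta(F)^k .$$
\end{lem}

\begin{proof}
We work with the dual operator $g\mapsto g\circ F$, also from $X_R$ to $X_{1/R}$. Put $w=F(0)$ and $\delta=\delta(F)$. Write $g=c+u+\bar v$ on $\T$, where $c$ is constant and $u,v$ are holomorphic on $\{|z|<1/R\}$ and vanish at $w$. Then $c$, and any fixed number of derivatives of $u$ and $v$ on $\overline\D$, are $O(\|g\|_R)$. The three terms of $g\circ F=c+u\circ F+\overline{v\circ F}$ are orthogonal in $X_{1/R}$. For a bounded holomorphic $h$, the norm $\|h\|_{1/R}=\|\bar h\|_{1/R}$ is the quadratic mean of $h$ on $\{|z|=R\}$. The bounds on $\sv_1$ follow.

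Require that $c=0$ and that $u$ and $v$ vanish to order $k$ at $w$. These are $2k-1$ linear conditions on $g$, and under them $\|g\circ F\|_{1/R}\le C\delta^k\|g\|_R$. This bounds $\sv_{2k}$.

For the lower bound, take $g$ in the $(2k+1)$-dimensional space $E_k$. Then $u(z)=p(z-w)$ for a polynomial $p$ of degree at most $k$. Let $\|p\|$ be its largest coefficient in modulus, and put $h=u\circ F$. The image of $\{|z|\le R\}$ under $F-w$ is connected, so it contains points of modulus $i\delta/k$ for $i=0,\ldots,k$. Lagrange interpolation at these points gives $\max_{|z|\le R}|h|\ge\delta^k\|p\|/C$. The Taylor coefficients of $h$ are $O(\|p\|)$, so splitting its series after $N$ terms gives
$$\max_{|z|\le R}|h|\le\sqrt N\,\|h\|_{1/R}+C\|p\|R^N .$$
With $N$ about a large multiple of $\log(4/\delta)$, we get $\|h\|_{1/R}\ge\delta^k\|p\|/(C\sqrt{\log(4/\delta)})$. The same applies to $v$. Since $\|g\|_R$ is at most a constant times $|c|$ plus the norms of the two polynomials, orthogonality finishes the proof.
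\end{proof}

\begin{remark}\label{rem:GTQ}
If $|F|\le r<R$ on $\{|z|\le R\}$, the lemma also holds for $\LL_F\colon X_R\to X_R$, with $C$ depending on $r$. The lower bounds are inherited. For the upper bounds, take $g\in X_{1/R}$; then $u$ and $v$ are holomorphic on $\{|z|<R\}$, and we need their derivatives only on $\{|z|\le r\}$.
\end{remark}

It remains to find the decay rate of $\delta_n=\delta(T^{(n)}_\om)$.

\subsection{The random fixed point}
\begin{lem}\label{lem:interior}
Let $\TT$ be of interior type, with random fixed point $x_\om\in\D$, and put $\lambda_\om=|\tilde T_\om'(0)|$. Then, almost surely:
\begin{enumerate}[label=(\alph*)]
\item $t(x_{\sigma^n\om})=o(|n|)$ as $n\to\pm\infty$, $\ell=0$, and $\Lambda=\int\log\lambda_\om\,d\PP<0$;
\item\label{it:attract} $d(T^{(n)}_\om z,x_{\sigma^n\om})\to0$ and $T^{(n)}_{\sigma^{-n}\om}z\to x_\om$ for all $z\in\D$;
\item $\frac1n\log\delta_n\to\Lambda$ for every $R<1$;
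\item\label{it:chi} $\chi\ge\int\log\frac2{1+\lambda_\om}\,d\PP>0$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Put $b(\om)=-\log(1-|x_\om|^2)=t(x_\om)+O(1)$. Then $b\circ\sigma-b\le t(T_\om(0))+O(1)$, so Birkhoff's theorem gives $b(\sigma^n\om)/n\to\int(b\circ\sigma-b)\,d\PP\in[-\infty,\infty)$. By Poincar\'e recurrence the limit is zero. Hence $b\circ\sigma-b$ is integrable with mean zero, and $b(\sigma^n\om)=o(|n|)$ in both directions. Since $t(T^{(n)}_\om(0))\le t(x_\om)+t(x_{\sigma^n\om})$, we get $\ell=0$. Also $\log\lambda_\om=\log|T'_\om(x_\om)|+b(\sigma\om)-b(\om)$, which gives the formula for $\Lambda$. It is negative because $\lambda_\om\le1$, with equality only for M\"obius maps.

(b) The Schwarz--Pick lemma, applied to $\tilde T_\om(z)/z$, gives
\begin{equation}\label{eq:SP}
|\tilde T_\om(z)|\le|z|\,\frac{|z|+\lambda_\om}{1+\lambda_\om|z|}.
\end{equation}
So depth never increases under $\tilde T_\om$, and there is $c>0$ such that, for a set of $\om$ of positive measure, $t(\tilde T_\om z)\le t(z)-c\min(t(z),1)$ for all $z$. By Birkhoff's theorem, both $\tilde T^{(n)}_\om$ and $\tilde T^{(n)}_{\sigma^{-n}\om}$ send a hyperbolic ball of radius $o(n)$ about $0$ into one of exponentially small radius. With (a), this proves (b).

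(c) The map $M_a$ is bi-Lipschitz on $\overline\D$ with constant $e^{t(a)}$. By (a), it therefore suffices to show that $\diam\tilde T^{(n)}_\om(B)$ decays at rate $\Lambda$ for each closed disc $B\subset\D$. Fix $\rho<1$, and write $r_n=\max_{|z|\le\rho}|\tilde T_\om^{(n)}|$ and $\lambda_n=\lambda_{\sigma^n\om}$. We know that $r_n$ decays exponentially, and \eqref{eq:SP} gives $r_{n+1}\le r_n(\lambda_n+r_n)$. Hence $\limsup\frac1n\log r_n\le\int\log(\lambda_\om+\eta)\,d\PP$ for every $\eta>0$. Letting $\eta\to0$ gives the upper bound.

If $\Lambda>-\infty$, then $\log\lambda_n=o(n)$, so $\sum r_n/\lambda_n<\infty$ and $r_n=O(\lambda_0\cdots\lambda_{n-1})$. The functions $h_n=\tilde T^{(n)}_\om/(\tilde T^{(n)}_\om)'(0)$ thus form a normal family with $h_n'(0)=1$. No limit is constant, so $\inf_n\diam h_n(B)>0$. This gives the lower bound.

(d) By \eqref{eq:SP}, $\beta(\tilde T_\om)\ge2/(1+\lambda_\om)$. Also $\beta(M_a^{\pm1})=e^{-t(a)}$. Now use (a) and the supermultiplicativity of $\beta$.
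\end{proof}

The convergence in the next lemma is a case of the random Wolff--Denjoy theorem of \cite{GK}. The normalization $H_n$ in its proof is related to the straightening of \cite{AS}.

\begin{lem}\label{lem:boundary}
If $\TT$ is of boundary type, then Theorem \ref{thm:main}\eqref{it:fp} holds and $\frac1n\log\delta_n\to-\ell$ almost surely, for every $R<1$. Conversely, if a cocycle of finite Blaschke products has a random fixed point $y_\om\in\T$ with $\int\log|T'_\om(y_\om)|\,d\PP<0$, then it is of boundary type and $x=y$.
\end{lem}

\begin{proof}
Put $a(\om)=t(T_\om(0))$, $z_n(\om)=T^{(n)}_{\sigma^{-n}\om}(0)$ and $A_n=\int t(z_n)\,d\PP$. Kingman's theorem gives $t(z_n)/n\to\ell$ and $A_n/n\to\ell$. Also $d(z_n,z_{n+1})\le a(\sigma^{-n-1}\om)=o(n)$. From
\begin{equation}\label{eq:Ma}
|M_w(u)-w|=|u|(1-|w|^2)/|1+\bar wu|
\end{equation}
we see that $|z_{n+1}-z_n|$ decays exponentially. So $z_n\to x_\om\in\T$, and by \eqref{eq:Ma} the same limit is obtained from any starting point.

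Let $\psi_n(\om)=t(T_\om z_n(\om))-t(z_n(\om))\le a(\om)$. Since $T_\om z_n(\om)=z_{n+1}(\sigma\om)$, we have $\int\psi_n\,d\PP=A_{n+1}-A_n$. Fatou's lemma gives $\int\limsup\psi_n\,d\PP\ge\ell$. In particular, $(1-|T_\om z_n|)/(1-|z_n|)$ is almost surely bounded along a subsequence, so $T_\om$ has angular limit $x_{\sigma\om}$ at $x_\om$. Moreover $\limsup\psi_n\le-\log|T_\om'(x_\om)|$, so $\Lambda\le-\ell$. The reverse inequality follows from \eqref{eq:julia}, the chain rule and Birkhoff's theorem.

Let $Z$ be the set of $\om$ for which $d(T^{(n)}_\om z,T^{(n)}_\om z')\to0$ for all $z,z'\in\D$. It contains $\sigma^{-1}Z$, so it has measure zero or one. In the latter case, dominated convergence would give
$$A_{n+1}-A_n\le\int d\big(T^{(n)}_{\sigma\om}(T_\om0),T^{(n)}_{\sigma\om}(0)\big)\,d\PP\to0,$$
contradicting $\ell>0$. So take $\om\notin Z$, and write $T^{(n)}_\om=M_{w_n}\circ H_n$ with $w_n=T^{(n)}_\om(0)$. For each $z$, $|H_n(z)|$ is non-increasing in $n$. If $\max_{|z|\le R}|H_n|$ tended to zero, Vitali's theorem would give $\om\in Z$. Hence this maximum is bounded below, and \eqref{eq:Ma} shows that $\delta_n$ is comparable to $1-|w_n|$, which decays at rate $-\ell$.

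For the converse, the second inequality in \eqref{eq:julia} gives $\ell>0$, and the first gives $z_n(\om)\to y_\om$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemmas \ref{lem:interior} and \ref{lem:boundary} give \eqref{it:fp} and show that $\frac1n\log\delta_n\to\Lambda$. Lemma \ref{lem:sv} then gives \eqref{it:sv}.
\end{proof}

\subsection{Quasi-compactness and Oseledets spaces}
\begin{proof}[Proof of Theorem \ref{thm:sob}]
Lemma \ref{lem:interior}\ref{it:chi} shows that (a) implies (b). For any cocycle, Lemma \ref{lem:ess} gives $\kappa_s\le\ell/2-s\chi$, while by Lemma \ref{lem:norm} the top exponent is at least $\ell/2$. So (b) implies (c), and clearly (c) implies (d). Lemma \ref{lem:ess} also gives (3) and, since $\ell=0$ for interior type, the bound on $\kappa_s$ in (1).

Assume (d). As $|w|\to1$, the unit vectors $P_w/\|P_w\|$ tend weakly to zero in $W^s$. Since $V_1(\om)$ is finite-dimensional,
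$$K(\om)=\sup\big\{t(w):\dist(P_w/\|P_w\|,V_1(\om))<\tfrac12\big\}$$
is finite (we take $\sup\emptyset=0$), and it is measurable. The Poisson kernels span a dense subspace, so some $P_z$ lies outside $Y_1(\om)$. The normalized images of this $P_z$ approach $V_1(\sigma^n\om)$, so $t(T^{(n)}_\om z)\le K(\sigma^n\om)$ for large $n$. Consequently
\begin{equation}\label{eq:tight}
\sup_n\big[t(T^{(n)}_\om(0))-K(\sigma^n\om)\big]<\infty\quad\text{almost surely.}
\end{equation}
Thus the random variables $t(T_\om^{(n)}(0))$ are tight, and $\ell=0$. If the maps were almost surely M\"obius, then by Lemma \ref{lem:norm} both $\LL^{(n)}_\om$ and its inverse would have subexponential norm. The top exponent and $\kappa_s$ would both be zero, contrary to (d).

Choose $K_0$ so that $Z=\{\om:K(\om)\le K_0,\ T_\om\text{ not M\"obius}\}$ has positive measure. Let $B$ be a hyperbolic ball. By \eqref{eq:tight}, there is an integer $\rho=\rho(\om,B)$ with $T^{(n)}_\om B\subset\{t\le\rho\}$ whenever $\sigma^n\om\in Z$. For each $\rho$, there is a positive measure subset of $Z$ on which the maps contract $\{t\le\rho\}$ by a uniform factor, and almost every orbit visits each of these subsets infinitely often. Hence the hyperbolic diameter of $T^{(n)}_\om B$ tends to zero almost surely. With $z_n(\om)=T^{(n)}_{\sigma^{-n}\om}(0)$, we have
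$$d(z_n(\om),z_{n+k}(\om))=d\big(T^{(n)}_{\sigma^{-n}\om}(0),T^{(n)}_{\sigma^{-n}\om}(z_k(\sigma^{-n}\om))\big).$$
By tightness, this tends to zero in probability as $n\to\infty$, uniformly in $k$. So $z_n$ converges in probability in $(\D,d)$, and its limit is a random fixed point. This proves (a).

We now compute the spectrum. Let $A^{(n)}_\om$ be the operator of $\tilde T^{(n)}_\om$ on $W^s$ or on $X_R$, and let $\kappa$ be the index of compactness. On $X_R$ we have $\kappa=-\infty$, by Lemma \ref{lem:norm}(a). On $W^s$, Lemmas \ref{lem:norm}(b) and \ref{lem:interior}(a) show that the conjugating operators $\LL_{M_{x_\om}}^{\pm1}$ grow subexponentially along orbits, so they change no growth rates.

Since $Q_kA_\om=Q_kA_\om Q_k$, Kingman's theorem gives
$$\gamma_k:=\lim\tfrac1n\log\|Q_kA^{(n)}_\om\|=\inf_n\tfrac1n\int\log\|Q_kA_\om^{(n)}\|\,d\PP .$$
As $k\to\infty$, $\|Q_kA^{(n)}_\om\|$ decreases to the essential norm. Exchanging the two infima shows that $\gamma_k$ decreases to $\kappa$. For $k\ge1$, put $\Pi=\Pi_k-\Pi_{k-1}$. By Lemma \ref{lem:norm}(a),
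$$\|\Pi A^{(n+1)}_\om\|\le\lambda_{\sigma^n\om}^k\|\Pi A^{(n)}_\om\|+\|Q_kA^{(n)}_\om\| .$$
Replace $\lambda_\om$ by $\max(\lambda_\om,\eta)$, whose logarithm has finite mean $\Lambda_\eta$, and iterate. By Birkhoff's theorem, the product of these numbers over the times $i,\ldots,n-1$ is $e^{(n-i)\Lambda_\eta+o(n)}$, uniformly in $0\le i\le n$. So $\|\Pi A_\om^{(n)}\|$ grows at rate at most $\max(k\Lambda_\eta,\gamma_k)$. Letting $\eta\to0$ gives $\gamma_{k-1}\le\max(k\Lambda,\gamma_k)$, and hence
\begin{equation}\label{eq:gamma}
\gamma_{k-1}\le\max(k\Lambda,\kappa).
\end{equation}
As $\Pi_{k-1}$ has rank $2k-1$ and $\sv_1=1$, it follows that $\sv_j(A^{(n)}_\om)$ has upper growth rate at most $\max(\lfloor j/2\rfloor\Lambda,\kappa)$. When the maximum is $\kappa$, it is attained because $\sv_j\ge\|\cdot\|_e$. When $k\Lambda>\kappa$, we use
$$\prod_{j=1}^{2k+1}\sv_j(A_\om^{(n)})\ge\big|\det A^{(n)}_\om|_{E_k}\big|=\prod_{i<n}\lambda_{\sigma^i\om}^{k(k+1)} .$$
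The growth rate on the right is the sum of the upper bounds for the factors on the left, so each bound is attained.

Finally, suppose $k\Lambda>\kappa$, and let $V(\om)$ be the sum of the first $k+1$ Oseledets spaces of $A_\om$. By \eqref{eq:gamma}, $\gamma_k<k\Lambda$, so $\|Q_k|_{V(\sigma^n\om)}\|\to0$. As in \cite{GTQ}, Poincar\'e recurrence gives $V(\om)\subset E_k$, and the dimensions agree. Applying $\LL_{M_{x_\om}}$ gives the spaces in (1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:smooth}]
Conjugation preserves $L^1$ norms and growth rates in $W^s$, so we may work with $A_\om$. If $\|A^{(n)}_\om f\|_{W^s}$ has rate $-\infty$ for every integer $s$, the Sobolev embedding theorem finishes the proof. Otherwise, as $\kappa_s\to-\infty$, its upper rate exceeds $\kappa_s$ for all large $s$. For such $s$ the rate exists and equals some $k\Lambda$, by Theorem \ref{thm:MET}. Since $\gamma_k<k\Lambda$, the projection $\Pi_kA^{(n)}_\om f$ has the same rate. As $\Pi_k$ is bounded from $L^1$ to $W^s$, so does $\|A^{(n)}_\om f\|_{L^1}$. For $s>r+1$, the $C^r$ norm lies between the $L^1$ and $W^s$ norms, up to constants.
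\end{proof}

\section{Failure of the spectrum in the neutral case}\label{sec:neutral}
\begin{proof}[Proof of Theorem \ref{thm:neutral}]
For $N=2^i\ge2$, let $B_N$ be the map obtained by reading the block $0^i1^i$. It is increasing on $[0,1]$, with $B_N'>0$ on $(0,1]$ and $B_N(1)=B_N'(1)=1$. In the coordinate $u=e^{t(x)}=\frac{1+x}{1-x}$, the map $T_1$ is $u\mapsto2u$, and $B_N$ sends $u=\coth y$ to $u'=N\coth Ny$. Since $y\coth y$ is increasing and $1/y\le\coth y\le1+1/y$,
\begin{equation}\label{eq:u}
u<u'\le u+N .
\end{equation}

Put $N_0=2$, and suppose that $N_0,\ldots,N_{j-1}$ have been chosen. Under any sequence of the maps $B_{N_0},\ldots,B_{N_{j-1}}$, the interval $[1/j,1]$ tends to $1$, uniformly in the sequence. So there is $k_j\ge j$ such that every composition of $k_j$ of them has derivative at least $e^{-k_j/j}$ on $[1/j,1]$. Choose a power of two $n_j\ge\max(2^jk_j,N_{j-1})$, and put $N_j=n_j^6$.

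Concatenate independent blocks, taking $N=N_j$ with probability $1/n_j$ for $j\ge1$, and $N=N_0$ with the remaining probability. The mean block length is finite, so the tower over this Bernoulli shift defines an ergodic shift-invariant probability measure. By the Borel--Cantelli lemma, almost surely for all large $j$, the first complete block after time zero with $N\ge N_j$ is not among the first $k_j$, but is among the first $n_j^2$.

We follow the orbit of $R/2$. The initial incomplete block takes it to a point of $(0,1)$, with non-zero derivative. Let $n\ge k_j$ be the time at which the first $k_j$ complete blocks end. Cauchy's estimate gives $\delta_n\ge\frac R2(T^{(n)}_\om)'(R/2)\ge c(\om,R)e^{-n/j}$. So $\limsup\frac1n\log\delta_n=0$.

When the first block with $N\ge N_j$ begins, \eqref{eq:u} shows that $u\le n_j^3+O(1)$ on our orbit. By the Schwarz--Pick lemma, the image of $\{|z|\le R\}$ then lies in $\{|z|\le1-c/n_j^3\}$. The next $\log_2N_j$ symbols are zeros, and they send it into $\{|z|\le e^{-cn_j^3}\}$. The time elapsed is $O(n_j^2\log n_j)$. So $\liminf\frac1n\log\delta_n=-\infty$, and Lemma \ref{lem:sv} completes the proof.
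\end{proof}

\section{Stability and collapse}\label{sec:stab}
In this section $\TT$ is bounded and not almost surely M\"obius. Its maps lie in a compact family $\mathcal K$, and are uniformly bounded and holomorphic on a fixed neighbourhood of $\overline\D$. Fix $C_0\ge1$ such that, for all $T\in\mathcal K$, we have $|\log|T'||\le C_0$ on $\T$, $|t(Tz)-t(z)|\le C_0$ on $\D$, and every critical point in $\D$ has depth at most $C_0$.

\subsection{Uniformly hyperbolic cocycles}
\begin{proof}[Proof of Theorem \ref{thm:stab}\ref{it:stable}]
Let $\mathcal S$ be within $\epsilon$ of $\TT$. By Rouch\'e's theorem the degrees agree. The maps in $\mathcal K$ have modulus at least $\frac12$ on a fixed annulus inside $\T$. By reflection in $\T$, $S_\om-T_\om=O(\epsilon)$ on a fixed neighbourhood of $\overline\D$. Hence $S_\om$ and $S_\om^{(N)}$ are $O(\epsilon)$-close to $T_\om$ and $T^{(N)}_\om$ in $C^2(\overline\D)$.

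There is therefore $r>0$ such that, for small $\epsilon$, $S^{(N)}_\om$ has derivative at most $\frac34$ on the convex set $B_\om=\{z\in\overline\D:|z-x_\om|\le r\}$, and maps it into $B_{\sigma^N\om}$. By the contraction mapping theorem, there is a unique measurable choice of $y_\om\in B_\om$ with $S^{(N)}_\om y_\om=y_{\sigma^N\om}$, and $y_\om-x_\om=O(\epsilon)$. The points $S_{\sigma^{-1}\om}y_{\sigma^{-1}\om}$ are another such choice, so $y$ is a random fixed point of $\mathcal S$. Thus $\mathcal S$ is uniformly hyperbolic.

By ergodicity, $y$ lies almost surely in $\D$ or almost surely in $\T$. By Lemmas \ref{lem:interior} and \ref{lem:boundary}, $\mathcal S$ is of interior or boundary type, with $\Lambda(\mathcal S)=\int\log|S'_\om(y_\om)|\,d\PP$. Since $|T'_\om(x_\om)|\ge c$, this is $\Lambda(\TT)+O(\epsilon)$.
\end{proof}

\subsection{Chains}
For $w,w'\in\D$, let $\varrho(w,w')$ be the least value of $\sup_\D|G(z)-z|$ over M\"obius maps with $G(w)=w'$. This is a metric. Write $[\zeta,t]$ for the point with direction $\zeta\in\T$ and depth $t$. We have
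\begin{equation}\label{eq:rho}
\varrho\le d,\qquad\varrho([\zeta,t],[\zeta',t'])\le|\zeta-\zeta'|+|t-t'| .
\end{equation}
Indeed, the vector fields $\frac12(b-\bar bz^2)$ generate M\"obius maps and are bounded by $|b|$ on $\D$. At each point their hyperbolic length is at least $|b|$, so every unit tangent vector is realized with $|b|\le1$. Following a geodesic gives the first inequality, and a rotation then gives the second.

Fix $0<\epsilon<\frac1{10}$. Given $\om$, write $T_j$ for $T_{\sigma^j\om}$. An \emph{$\epsilon$-chain} is a sequence in $\D$ with $\varrho(T_jz_j,z_{j+1})<\epsilon$. A \emph{circle chain} is a sequence in $\T$ such that $\zeta_{j+1}$ is within arc length $\epsilon$ of $T_j\zeta_j$. Along a circle chain we put $\phi_j=\log|T_j'(\zeta_j)|$. A chain \emph{reaches a critical point} if $T_j'(z_j)=0$ for some $j$.

\begin{lem}\label{lem:moves}
\begin{enumerate}[label=(\alph*)]
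\item\label{it:pursue} If $d(z,z')<\epsilon k$, there is an $\epsilon$-chain from $z$ at time $n$ to $T_n^{(k)}(z')$ at time $n+k$.
\item\label{it:target} If $D>0$, $k>D/\epsilon$ and $T_{n+k}$ is not M\"obius, there is a point $a$ with $D\le t(a)\le D+C_0(k+1)$ such that an $\epsilon$-chain starting from $a$ at time $n$ reaches a critical point.
\item\label{it:lift} There is $D_1=D_1(\epsilon,\mathcal K)$ with the following property. If $(\zeta_j)$ is a circle chain, $t_j\ge D_1$ and $|t_{j+1}-t_j+\phi_j|\le2\epsilon$, then $([\zeta_j,t_j])$ is a $4\epsilon$-chain.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), move a distance $d(z,z')/k$ towards the orbit of $z'$ after each step, stopping on it if it is closer. The maps do not increase the gap. For (b), let $a'$ be a preimage under $T_n^{(k)}$ of a critical point of $T_{n+k}$ in $\D$, so that $t(a')\le C_0(k+1)$. Take $a$ on the same ray with $t(a)=t(a')+D$, and use (a). For (c), the expansion $T(r\zeta)=T(\zeta)\big(1-(1-r)|T'(\zeta)|\big)+O((1-r)^2)$ and \eqref{eq:rho} show that
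$$\varrho\big(T[\zeta,t],[T\zeta,t-\log|T'(\zeta)|]\big)<\epsilon$$
for all large $t$, uniformly over $T\in\mathcal K$ and $\zeta\in\T$. Now apply \eqref{eq:rho} again.
\end{proof}

The next lemma is a version of the invariant cone criterion. It shows that we can change direction freely whenever an orbit on the circle fails to contract.

\begin{lem}\label{lem:trap}
There are $C$ and $\theta<1$, depending only on $\epsilon$ and $\mathcal K$, with the following property. Suppose that some point of $\T$ cannot be reached at time $n$ by a circle chain starting from $\zeta$ at time $0$. Then the orbit $\zeta_j=T_0^{(j)}\zeta$ satisfies $|(T_j^{(k)})'(\zeta_j)|\le C\theta^k$ for $0\le j\le j+k\le n$.
\end{lem}

\begin{proof}
Let $I_j$ be the set of points that can be reached at time $j$. It is the closed $\epsilon$-neighbourhood of $T_{j-1}I_{j-1}$, and is a proper arc for $1\le j\le n$. Let $J_j$ be the open $\epsilon/2$-neighbourhood of $T_{j-1}I_{j-1}$. Then $J_j$ has length at most $2\pi-\epsilon$, the point $\zeta_j$ is at least $\epsilon/2$ from its ends, and $J_{j+1}$ contains the $\epsilon/2$-neighbourhood of $T_jJ_j$.

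For an open arc $J$ with angular endpoints $\alpha_1<\alpha_2$, the hyperbolic density of $\hat{\mathbb C}\setminus(\T\setminus J)$ at $e^{i\alpha}\in J$ is
$$\rho_J=\tfrac14\big(\cot\tfrac{\alpha-\alpha_1}2+\cot\tfrac{\alpha_2-\alpha}2\big).$$
So $\rho_{J_j}(\zeta_j)$ lies between positive constants depending only on $\epsilon$. Lengthening an arc by $\epsilon/2$ at each end reduces the density by at least $\epsilon/8$. Hence $\rho_{J_{j+1}}(\zeta_{j+1})\le\theta\rho_{T_jJ_j}(\zeta_{j+1})$ for some $\theta=\theta(\epsilon)<1$. Since $T_j$ preserves the disc and its exterior, it maps the domain associated with $J_j$ into that associated with $T_jJ_j$. The Schwarz--Pick lemma now gives
$$\rho_{J_{j+1}}(\zeta_{j+1})|T_j'(\zeta_j)|\le\theta\rho_{J_j}(\zeta_j)\qquad(1\le j<n).$$
Multiplying these inequalities, and using $|T_0'|\le e^{C_0}$, proves the lemma.
\end{proof}

Since $\PP$ is ergodic and non-atomic, every set of positive measure has positive measure subsets whose return times are as large as we wish. We use the measurable selection theorem without further comment.

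\begin{lem}\label{lem:close}
Let $y\colon\Omega\to\D$ be measurable, with $\varrho(T_\om y_\om,y_{\sigma\om})<4\epsilon$ almost surely. Suppose that, with positive probability, a $4\epsilon$-chain starting from $y_\om$ reaches a critical point at a later time. Then Theorem \ref{thm:stab}\ref{it:collapse} holds with $5\epsilon$ in place of $\epsilon$.
\end{lem}

\begin{proof}
Choose M\"obius maps $G_\om$ within $4\epsilon$ of the identity with $G_\om T_\om y_\om=y_{\sigma\om}$. The cocycle $(G_\om\circ T_\om)$ is of interior type, so by Lemma \ref{lem:interior}\ref{it:attract} its orbits approach $y$. Continue the given chain along such an orbit, and jump onto $y$ once the distance is less than $\epsilon$. For some $k$ and all $\om$ in a set $Z$ of positive measure, we obtain a $5\epsilon$-chain from $y_\om$ to $y_{\sigma^k\om}$ through a critical point.

Shrink $Z$ so that $Z,\ldots,\sigma^{k-1}Z$ are disjoint, and replace $y$ on this tower by the chains. The new function $y'$ is a random fixed point of a cocycle $(G'_\om\circ T_\om)$, with $G_\om'$ within $5\epsilon$ of the identity. It is a critical point with positive probability, so $\Lambda=-\infty$.
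\end{proof}

\subsection{Collapse of the spectrum}
\begin{proof}[Proof of Theorem \ref{thm:stab}\ref{it:collapse}]
Suppose that $\TT$ is not uniformly hyperbolic. We verify the hypotheses of Lemma \ref{lem:close} for all small $\epsilon$.

\smallskip
\emph{Case 1: $\TT$ is not of interior type.} Then $\chi\le0$, by Theorem \ref{thm:sob}. Let $\Omega_n$ be the set of $\om$ for which any two points of $\T$ are joined by a circle chain from time $0$ to time $n$.

Suppose first that every $\Omega_n$ is null. Apply Lemma \ref{lem:trap} on the time intervals $[-n,n]$ and pass to a limit. For almost every $\om$, this gives a two-sided orbit $(\zeta_j)$ on $\T$ with $|(T_j^{(k)})'(\zeta_j)|\le C\theta^k$ for all $j$ and $k$. By \eqref{eq:julia}, $\zeta_j=\lim_kT^{(k)}_{j-k}(0)$. So $\zeta_0$ is a measurable function of $\om$ and a random fixed point, and $\TT$ is uniformly hyperbolic. This contradiction allows us to fix $n$ with $\PP(\Omega_n)>0$.

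We next build a stationary circle chain with small exponent. Choose $k_0\ge4C_0n/\epsilon$ and $Z\subset\Omega_n$ of positive measure such that, for $\om\in Z$, the return time $\tau$ to $Z$ is at least $n+k_0$, and $\log\beta(T^{(k)}_n)\le\epsilon k/4$ for all $k\ge k_0$. Take $k=\tau-n$. The mean of $|(T_n^{(k)})'|$ over $\T$ is the degree, which is at least one. So there is $\zeta\in\T$ with
$$0\le\log|(T_n^{(k)})'(\zeta)|\le\epsilon k/4 .$$
Use the orbit of $\zeta$ at the times $n,\ldots,\tau$. This defines the chain on $Z$, in particular, and we fill in the times $1,\ldots,n-1$ using $Z\subset\Omega_n$. We obtain a measurable function $\zeta_\om$ that is a circle chain along almost every orbit. The sum of $\phi(\om)=\log|T'_\om(\zeta_\om)|$ over each excursion from $Z$ has modulus at most $\epsilon\tau/2$, so $|\int\phi\,d\PP|\le\epsilon/2$.

Let $\Phi_k$, $k\in\Z$, be the Birkhoff sums of $\phi$, so that $\Phi_0=0$ and $\Phi_{k+1}=\phi+\Phi_k\circ\sigma$. Put
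$$h(\om)=D_1+\sup_{k\in\Z}\big(\Phi_k(\om)-\epsilon|k|\big).$$
Then $h$ is finite, $h\ge D_1$ and $|h\circ\sigma-h+\phi|\le\epsilon$. By Lemma \ref{lem:moves}\ref{it:lift}, $y_\om=[\zeta_\om,h(\om)]$ satisfies the first hypothesis of Lemma \ref{lem:close}.

Now take a typical $\om\in\Omega_n$. Non-M\"obius maps occur at arbitrarily late times. So Lemma \ref{lem:moves}\ref{it:target} gives a point $a$ at time $n$, with $t(a)\ge h(\om)+C_0n$, from which a critical point can be reached. Join $\zeta_\om$ to the direction of $a$ by a circle chain. Along it, use the depths $t_j=t(a)+\phi_j+\cdots+\phi_{n-1}\ge h(\om)$ for $0\le j\le n$. For $j<0$, use the direction $\zeta_{\sigma^j\om}$ and the depth
$$h(\sigma^j\om)+\max\big(0,\,t_0-h(\om)-\epsilon|j|\big).$$
By Lemma \ref{lem:moves}\ref{it:lift}, this is a $4\epsilon$-chain to $a$ that agrees with $y$ in the distant past. This gives the second hypothesis.

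\smallskip
\emph{Case 2: $\TT$ is of interior type.} We take $y=x$. Suppose first that $t(x_\om)$ is essentially bounded and that, for some $k$, $T^{(k)}_\om$ is almost never M\"obius. By compactness, the hyperbolic derivative of $T^{(k)}_\om$ at $x_\om$ is bounded away from one. So the second condition for uniform hyperbolicity holds for some $N$, and therefore $\essinf|T'_\om(x_\om)|=0$. By compactness and Hurwitz's theorem, $x_\om$ is with positive probability within hyperbolic distance $\epsilon$ of a critical point, and we are done.

Otherwise, $t(x_\om)$ is essentially unbounded, or arbitrarily long runs of M\"obius maps occur with positive probability. During such a run, Lemma \ref{lem:moves}\ref{it:pursue} lets us reach every point of a large hyperbolic ball. Either way, arbitrarily deep points can be reached from $x$ with positive probability. It therefore suffices to find $D^*$ such that, for almost every $\om$, a critical point can be reached by a $4\epsilon$-chain from every $[\zeta_0,t_0]$ with $t_0\ge D^*$.

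Since $0<\chi<\infty$, we can choose $N$ with $\int\log\beta(T_\om^{(N)})\,d\PP>\chi N/2$. If $\epsilon$ is small, uniform continuity gives $\phi_j+\cdots+\phi_{j+N-1}\ge\log\beta(T_j^{(N)})-\chi N/4$ along every circle chain. Summing over $j$ and using Birkhoff's theorem, we find that almost surely every circle chain satisfies
\begin{equation}\label{eq:drift}
\liminf\tfrac1n(\phi_0+\cdots+\phi_{n-1})\ge\chi/4 .
\end{equation}
Choose $0<\eta<\min(\epsilon,\chi/4,\log\frac1\theta)$, and then an integer $L$ with
$$\eta L\ge\log(\pi/\epsilon),\qquad C\theta^L<e^{-\eta L},$$
where $C$ and $\theta$ come from Lemma \ref{lem:trap}. Put $D_2=D_1+3C_0L$, and fix an integer $K$ with $(K-1)L>D_2/\epsilon$. Below, ``bounded'' means bounded independently of $\om$, $\zeta_0$ and $t_0$.

Divide time into windows $[iL,(i+1)L)$. We define a circle chain from $\zeta_0$ that follows the maps exactly, except that it may jump on entering a window $i\ge1$ for which $T^{(L)}_{iL}$ is M\"obius. In that case $|(T^{(L)}_{iL})'|$ has mean one, so we can jump to a point where it is at most $\pi/\epsilon$. Put
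$$u_i=t_0-\sum_{j<iL}\phi_j+\eta iL .$$
Then $|u_{i+1}-u_i|\le2C_0L$, and $u_{i+1}\ge u_i$ across each M\"obius window with $i\ge1$. By \eqref{eq:drift}, $u_i\to-\infty$. Let $I$ be the first index with $u_I<D_2$. It is large if $t_0$ is large, and window $I-1$ must contain a non-M\"obius map.

Let $p$ minimize $u_i-2\eta iL$ over $0\le i\le I-K$. Since $u_p\ge D_2$ and $u_{I-K}\le D_2+2C_0LK$, comparison with $i=I-K$ shows that $u_p$ and $I-p$ are bounded. In particular, $n=pL$ is large if $t_0$ is large. Comparison with $i\le p$ gives
\begin{equation}\label{eq:pliss}
\sum_{iL\le j<n}\phi_j\ge-\eta(n-iL).
\end{equation}
The non-M\"obius map in window $I-1$ occurs more than $D_2/\epsilon$ steps after time $n$, and boundedly many. By Lemma \ref{lem:moves}\ref{it:target}, there is a point $a$ at time $n$, with $t(a)\ge D_2$ and $t(a)$ bounded, from which a critical point can be reached.

By \eqref{eq:pliss} with $i=p-1$ and Lemma \ref{lem:trap}, we can change the circle chain after time $n-L$ so that it ends in the direction of $a$ at time $n$. Write $\phi'_j$ for the new terms. Every sum of the $\phi_j$ over times before $n$ changes by at most $2C_0L$. For $0\le j\le n$, define
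$$f_j=t_0-\sum_{l<j}\phi_l'+2\eta j,\qquad b_j=t(a)+\sum_{j\le l<n}\phi'_l+2\eta(n-j).$$
Since $u_i\ge D_2$ for $i\le p$, we have $f_j\ge D_2-3C_0L=D_1$. By \eqref{eq:pliss}, we also have $b_j\ge D_1$. At the two ends,
$$f_n\ge u_p+\eta n-2C_0L,\qquad b_0\ge t_0-u_p+3\eta n-2C_0L .$$
As $u_p$ and $t(a)$ are bounded, $f_n\ge t(a)$ and $b_0\ge t_0$ once $t_0$ exceeds some constant $D^*$. The depths $t_j=\min(f_j,b_j)$ then run from $t_0$ to $t(a)$, stay at least $D_1$, and satisfy $|t_{j+1}-t_j+\phi'_j|\le2\eta$. Lemma \ref{lem:moves}\ref{it:lift} gives a $4\epsilon$-chain from $[\zeta_0,t_0]$ to $a$, and hence to a critical point.
\end{proof}

\subsection{An example}
Let $T_i(z)=\big(\frac{z+a_i}{1+a_iz}\big)^2$ for $i=1,2$, applied independently with positive probabilities $p_1$ and $p_2$. For $a_1,a_2\in(0,\frac13)$, the spectrum is shown to be stable in \cite{GTQ}. Suppose instead that $0<a_1<\frac13<a_2<1$, so that \eqref{eq:unif} fails. Both maps fix $1$, where $|T_i'|$ takes its minimum on $\T$. Hence
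$$\chi=\sum_ip_i\log\frac{2(1-a_i)}{1+a_i}.$$
If $\chi<0$, the cocycle is of boundary type, with $x_\om=1$ and $\Lambda=\chi$. If $\chi>0$, it is of interior type, with $x_\om\in[0,1)$. In both cases $|T'_\om(x_\om)|$ is bounded away from zero, and Theorem \ref{thm:main} gives infinitely many finite exponents.

The cocycle is nevertheless not uniformly hyperbolic. A long run of $T_2$ brings all of $[0,1]$ close to $1$, and a subsequent run of $T_1$ of any prescribed length then expands. By Theorem \ref{thm:stab}, arbitrarily small perturbations collapse the spectrum.

\begin{thebibliography}{99}
\bibitem{AS} M. Abate and I. Short. Iterated function systems of holomorphic maps. arXiv:2504.21124.
\bibitem{BJS} O. F. Bandtlow, W. Just and J. Slipantschuk. Spectral structure of transfer operators for expanding circle maps. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 34 (2017), 31--43.
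\bibitem{BC} M. Bessa and M. Carvalho. On the spectrum of infinite dimensional random products of compact operators. arXiv:0709.3496.
\bibitem{Bochi} J. Bochi. Genericity of zero Lyapunov exponents. \emph{Ergodic Theory Dynam. Systems} 22 (2002), 1667--1696.
\bibitem{BV} J. Bochi and M. Viana. The Lyapunov exponents of generic volume-preserving and symplectic maps. \emph{Ann. of Math.} 161 (2005), 1423--1485.
\bibitem{CM} C. C. Cowen and B. D. MacCluer. \emph{Composition Operators on Spaces of Analytic Functions}. CRC Press, 1995.
\bibitem{GTO1} C. Gonz\'alez-Tokman and R. Oldfield. Average measure theoretic entropy for a family of expanding on average random Blaschke products. arXiv:2505.09948.
\bibitem{GTO2} C. Gonz\'alez-Tokman and R. Oldfield. The transition between synchronization and chaos for random Blaschke products. arXiv:2607.15488.
\bibitem{GTP} C. Gonz\'alez-Tokman and J. Peters. Prevalence of stability for smooth Blaschke product cocycles fixing the origin. arXiv:2305.10774.
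\bibitem{GTQ-JMD} C. Gonz\'alez-Tokman and A. Quas. A concise proof of the multiplicative ergodic theorem on Banach spaces. \emph{J. Mod. Dyn.} 9 (2015), 237--255.
\bibitem{GTQ} C. Gonz\'alez-Tokman and A. Quas. Stability and collapse of the Lyapunov spectrum for Perron--Frobenius operator cocycles. \emph{J. Eur. Math. Soc.} 23 (2021), 3419--3457.
\bibitem{GK} S. Gou\"ezel and A. Karlsson. Subadditive and multiplicative ergodic theorems. \emph{J. Eur. Math. Soc.} 22 (2020), 1893--1915.
\bibitem{GL} V. M. Gundlach and Y. Latushkin. A sharp formula for the essential spectral radius of the Ruelle transfer operator on smooth and H\"older spaces. \emph{Ergodic Theory Dynam. Systems} 23 (2003), 175--191.
\bibitem{IU} O. Ivrii and M. Urba\'nski. Inner functions, composition operators, symbolic dynamics and thermodynamic formalism. arXiv:2308.16063.
\bibitem{Ruelle} D. Ruelle. Characteristic exponents and invariant manifolds in Hilbert space. \emph{Ann. of Math.} 115 (1982), 243--290.
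\bibitem{Shapiro} J. H. Shapiro. The essential norm of a composition operator. \emph{Ann. of Math.} 125 (1987), 375--404.
\bibitem{Sh} E. Shchetka. Mixing for free semigroup actions of Blaschke products on the circle. arXiv:2608.13876.
\end{thebibliography}

\end{document}
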